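\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\mm}{\mathfrak m}
\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\reg}{reg}

\begin{document}
\title{Degrees of generators of modular Hilbert ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $G$ be a finite group acting linearly on a finite dimensional vector
space $V$ over a field $K$, and let $R=K[V]$. The Hilbert ideal
$\hh\subset R$ is generated by the homogeneous invariants of positive degree.
Write $\beta(\hh)$ for the largest degree of a minimal generator of $\hh$.
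Derksen and Kemper \cite[Conjecture 3.8.6(b)]{DK} conjectured that
\begin{equation}
\label{conj}
\beta(\hh)\leq |G|.
\end{equation}
When $|G|$ is invertible in $K$, this amounts to Noether's bound for the
algebra $R^G$, proved in that generality by Fleischmann \cite{F1} and Fogarty
\cite{Fo}. When the characteristic $p$ of $K$ divides $|G|$, the generators
of $R^G$ admit no degree bound depending on $G$ alone, see Richman \cite{R}.

In this modular situation (\ref{conj}) is known for modules which restrict to
a permutation module on a Sylow $p$-subgroup, see Fleischmann \cite{F2} and
also \cite{KS}. Sezer and Shank verified it for several representations of the
group of order $p$ \cite{SS1} and for the indecomposable representations of
the Klein four group \cite{SS2}. Further results on these groups are in
\cite{FSSW, S, ES}, and Kummini and Mondal \cite{KM} proved (\ref{conj}) for
generalised Nakajima groups. Apart from \cite{F2, KS}, these results concern
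$p$-groups.

In this note we prove (\ref{conj}) \emph{for all representations of all
groups whose order is not divisible by $p^2$}, see \ref{main}. This includes
the groups of squarefree order in every characteristic, the subgroups of
$\mathrm{GL}_2(\mathbb F_p)$, and the symmetric groups $S_n$ with $n<2p$. For
$p=2$ the statement also follows from \cite{F2}. For odd $p$ we are not aware
of an earlier proof, even for the direct product of a group of order $p$ and a
group of order prime to $p$. We obtain (\ref{conj}) as well for a class of
representations of groups with larger Sylow subgroups, but we do not decide
the conjecture for arbitrary groups.

Theorem \ref{criterion} uses the primary decomposition of a product of ideals of
linear forms found by Conca and Herzog \cite{CH}. It says that membership in
such a product is decided by orders of vanishing along linear subspaces. The
condition at the origin is automatic in high degree, and this is how the
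saturation degree is bounded in \cite{CH}. The relevance of subspace
arrangements to Noether's bound is due to Derksen, see \cite{DS}.

Section 1 contains generalities on covariants. In Section 2 we apply the
primary decomposition to the fixed spaces of the elements of $G$. The smallest
of them, $V^G$, need not be the origin, but a translation makes the condition
along it automatic. The outcome is a criterion, valid for every finite group,
for a covariant to be a combination of covariants of lower degree (Theorem
\ref{criterion}).

In Section 3 the same product of ideals, together with a regularity estimate,
shows that certain multiplication maps of $R$ split over a Sylow subgroup. In
Section 4 we use the splitting to multiply relations, one for each coset of
the Sylow subgroup. This gives (\ref{conj}) and an analogous bound for
covariants. For the latter, the condition that $p^2$ does not divide the order
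is best possible, see \ref{order}.

\section{Generalities}

Throughout, $K$ has characteristic $p>0$, the $KG$-modules $V$ and $W$ are
finite dimensional, and $\mm$ is the graded maximal ideal of $R=K[V]$. We
regard the elements of $R\otimes W$ as polynomial maps $V\to W$, and those of
$R\otimes R\otimes W$ as polynomial maps in two vector variables $x,y$. All
identities between such maps are identities of polynomials, so $K$ may be
finite.

A {\em covariant} of $G$ is a homogeneous $f\in R\otimes W$ such that
$f(gx)=gf(x)$ for all $g\in G$. We denote by $C_G(W)$ the $R$-submodule of
$R\otimes W$ generated by the covariants. A covariant is {\em reducible} if it
lies in $\mm C_G(W)$. Thus $C_G(W)$ is generated in degrees $<d$ if and only if
all covariants of degree $\geq d$ are reducible.

Suppose that $F(x,y)$ is homogeneous and satisfies $F(x,gy)=gF(x,y)$ for all
$g\in G$. We then say that $F$ is {\em covariant in $y$}. Collecting terms
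according to the monomials in $x$, we can write
\begin{equation}
\label{expand}
F(x,y)=F(0,y)+\sum_k c_k(x)f_k(y),
\end{equation}
where the $c_k$ are distinct monomials of positive degree, and $F(0,y)$ and the
$f_k$ are covariants.

\begin{lemma}
\label{relation}
A covariant $f$ of degree $d$ is reducible if and only if there is a
homogeneous $F(x,y)$ of degree $d$, covariant in $y$, with $F(0,y)=f(y)$ and
$F(x,x)=0$.
\end{lemma}

\begin{proof}
If $f=\sum c_kf_k$ with covariants $f_k$ and forms $c_k\in\mm$ of
complementary degrees, take $F=f(y)-\sum c_k(x)f_k(y)$. For the converse put
$y=x$ in (\ref{expand}).
\end{proof}

Let $H$ be a subgroup of $G$, and let $Hg_1,\dots,Hg_m$ be its right cosets. If
$W$ is a $KG$-module and $f\in R\otimes W$ is a covariant of $H$, then
\[
\Tr_H^G(f)(x)=\sum_{i=1}^m g_i^{-1}f(g_ix)
\]
is a covariant of $G$. It equals $mf$ if $f$ is already a covariant of $G$. We
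write $\Tr^G$ when $H=1$, and call the elements in its image {\em transfers}.

For every $e\geq 0$, evaluation defines a covariant of degree $e$,
\[
\nu_e\colon V\to R_e^*,\qquad \nu_e(y)(r)=r(y).
\]

We shall use the following result \cite[Lemma 3.2]{CH}.

\begin{theorem}[Conca--Herzog]
\label{ch}
Let $I_1,\dots,I_d\subset R$ be ideals generated by linear forms. Then
\[
I_1\cdots I_d=\bigcap_A\Big(\sum_{j\in A}I_j\Big)^{|A|},
\]
where $A$ runs through the non-empty subsets of $\{1,\dots,d\}$.
\end{theorem}

In \cite{CH} the ideals are assumed to be non-zero. If one of them is zero, then
both sides vanish.

\section{Covariants and products of ideals of linear forms}

For a subgroup $H$ of $G$, let $I_H\subset R$ be the ideal of the fixed space
$V^H$. For $g\in G$, let $I_g$ be the ideal of $V^g$. These ideals are generated
by linear forms. The main result of this section is:

\begin{theorem}
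\label{criterion}
Let $G$ be any finite group and $f\in R\otimes W$ a covariant of degree
$d\geq |G|$. Assume that
\[
f\in I_H^{|H|-1}\otimes W
\]
for every subgroup $H$ with $V^H\neq V^G$. Then $f$ is reducible.
\end{theorem}

The proof rests on two descriptions of the product
\[
J=\prod_{g\in G,\ g\neq 1}I_g.
\]

\begin{lemma}
\label{primary}
One has $J=\bigcap_H I_H^{|H|-1}$, where $H$ runs through the subgroups of
$G$.
\end{lemma}

\begin{proof}
Let $A\subset G\setminus\{1\}$ be non-empty and let $H$ be the subgroup which
it generates. Then $\sum_{g\in A}I_g=I_H$ and $|A|\leq |H|-1$, with equality for
$A=H\setminus\{1\}$. Now apply \ref{ch}.
\end{proof}

The next lemma is a variant of Benson's identity from the proof of Noether's
bound, see \cite{Fo} and \cite[Section 3.8]{DK}. A similar identity for the
group of order $p$ is used in \cite{FSSW}.

\begin{lemma}
\label{transfer}
The module $J\otimes W$ is contained in the $R$-submodule of $R\otimes W$
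generated by the homogeneous transfers of degree $\leq |G|-1$.
\end{lemma}

\begin{proof}
Choose $w\in W$ and a linear form $\ell_g$ for each $g\neq 1$. Write
\[
\prod_{g\neq 1}\ell_g(y-gx)=\sum_k c_k(x)a_k(y)
\]
with forms $a_k$ of degree $\leq |G|-1$. Substitute $y=hx$, multiply by
$h^{-1}w$ and sum over $h\in G$. On the left all terms with $h\neq 1$ vanish,
and we get
\[
\prod_{g\neq 1}\ell_g(x-gx)\cdot w=\sum_k c_k(x)\Tr^G(a_k\otimes w)(x).
\]
As $\ell_g$ varies, the forms $\ell_g(x-gx)$ generate $I_g$. Hence the elements
on the left generate $J\otimes W$.
\end{proof}

We can now give the proof of \ref{criterion}. Translations along fixed vectors
were used, in the form of higher derivations, by Sezer \cite{S} and by Elmer
and Sezer \cite{ES}.

\begin{proof}[Proof of \ref{criterion}]
Let $\pi\colon V\to V^G$ be a linear projection, not necessarily equivariant.
Since $\pi x$ is fixed by $G$, the map $F(x,y)=f(y-\pi x)$ is covariant in $y$,
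and $F(0,y)=f(y)$. Set $f'(x)=f(x-\pi x)$. By (\ref{expand}) we have
$f'-f\in\mm C_G(W)$.

We claim that $f'\in I_H^{|H|-1}\otimes W$ for every subgroup $H$. The
coordinates of $x-\pi x$ vanish on $V^G$, so $f'\in I_G^d\otimes W$. This
settles the case $V^H=V^G$, because $d\geq |H|-1$. If $V^H\neq V^G$, note that
$x\mapsto x-\pi x$ maps $V^H$ into itself. This substitution therefore maps
$I_H$ into $I_H$, and the claim follows from the assumption on $f$.

By \ref{primary} we conclude that $f'\in J\otimes W$. Since $f'$ has degree
$d>|G|-1$, Lemma \ref{transfer} gives $f'\in\mm C_G(W)$. Hence
$f\in\mm C_G(W)$.
\end{proof}

If $V^g=V^G$ for all $g\neq 1$, the only subgroup which can impose a condition
in \ref{criterion} is $H=1$, and that condition is empty. So we have:

\begin{corollary}
\label{free}
Suppose that $V^g=V^G$ for all $g\neq 1$; this is the case for every $V$ if
$G$ has prime order. Then every covariant of degree $\geq |G|$ is reducible.
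\end{corollary}

\section{Splitting of multiplication maps}

In this section $P$ is a $p$-group of order $q$.

\begin{definition}
\label{admissible}
A $KP$-module $V$ is {\em admissible} if it is a direct sum of submodules
$V_1,\dots,V_s$ such that $\dim V_j^P=1$ and $V_j^g=V_j^P$ for all $j$ and all
$g\in P\setminus\{1\}$.
\end{definition}

If $q=1$ or $q=p$, then every module is admissible: for $q=p$ take the
decomposition into Jordan blocks. We are going to show:

\begin{proposition}
\label{split}
Let $V$ be an admissible $KP$-module and let $d\geq q$. Then the multiplication
map $R_q\otimes R_{d-q}\to R_d$ has a $KP$-linear section.
\end{proposition}

We first look at a single summand. For $q=p$ the following lemma is part of the
periodicity theorem of Almkvist and Fossum \cite{AF}, see also \cite{HK}. The
use of the \v Cech complex is in the spirit of Symonds \cite{Sy}.

\begin{lemma}
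\label{projective}
Let $U$ be a $KP$-module with $\dim U^P=1$ and $U^g=U^P$ for all $g\neq 1$. Set
$T=K[U]$, let $z\in T_1$ be non-zero on $U^P$, and let $N=\prod_{h\in P}hz$.
Then $(T/NT)_e$ is a projective $KP$-module for all $e\geq q$.
\end{lemma}

\begin{proof}
We may assume that $q>1$. Set $B=T/NT$, and let $I\subset T$ be the ideal of
the line $U^P$. By assumption the product $J$ of Section 2, formed for $P$ and
$U$, is $I^{q-1}$. So by \ref{transfer} there are homogeneous transfers
$f_1,\dots,f_r\in T$ with $I^{q-1}\subset(f_1,\dots,f_r)$. We may take them of
positive degree, since $\Tr^P(1)=0$. Moreover $N\equiv z^q$ modulo $I$. Hence
the radical of $(f_1,\dots,f_r)B$ is the graded maximal ideal of $B$, and the
\v Cech complex
\[
0\to B\to C^1\to\cdots\to C^r\to 0
\]
on $f_1,\dots,f_r$ computes the local cohomology of $B$. It is a complex of
graded $KP$-modules, because the $f_i$ are invariant. Since $\reg(B)=q-1$, it
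is exact in every degree $e\geq q$.

For $i\geq 1$, the module $C^i_e$ is a direct sum of modules $(B_f)_e$, where
$f$ is a non-empty product of some of the $f_j$. Such a product is again a
transfer, say $f=\Tr^P(a)$ with $a$ homogeneous of the same degree.
Multiplication by $a/f$ is then a $K$-linear endomorphism $\rho$ of $(B_f)_e$
with $\sum_{h\in P}h\rho h^{-1}=\mathrm{id}$. By Higman's criterion $(B_f)_e$ is
projective.

Thus for $e\geq q$ the exact sequence
$0\to B_e\to C^1_e\to\cdots\to C^r_e\to 0$ splits, starting from the right. It
follows that $B_e$ is a direct summand of $C^1_e$.
\end{proof}

\begin{proof}[Proof of \ref{split}]
Let $V=V_1\oplus\cdots\oplus V_s$ be as in \ref{admissible}, and set
$T^{(j)}=K[V_j]$. As a $KP$-module, $R_d$ is the direct sum of the modules
\[
M=T^{(1)}_{d_1}\otimes\cdots\otimes T^{(s)}_{d_s},\qquad d_1+\cdots+d_s=d.
\]
It suffices to construct a section on each $M$. We distinguish two cases.

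Suppose first that $e=d_j\geq q$ for some $j$, and write $T=T^{(j)}$. By
\ref{projective} we have $T_e=NT_{e-q}\oplus Q$ with $Q$ projective. The
surjection $T_q\otimes T_{e-q}\to T_e$ has the section $Na\mapsto N\otimes a$
over the first summand, since $N$ is invariant. It has a section over $Q$ by
projectivity. Tensoring with the identity on the other factors gives a section
on $M$.

Now suppose that $d_j<q$ for all $j$. Write each $d_j$ as a sum of powers of
$p$ according to its expansion in base $p$, and list all these powers, with
repetitions, in non-increasing order. Each of them divides $q$ and also the sum
of its predecessors. Since the total is $d\geq q$, one of the partial sums
equals $q$. Let $e_j$ be the contribution of $d_j$ to this partial sum. Then
$\sum e_j=q$, and $\binom{d_j}{e_j}\not\equiv 0$ modulo $p$ by Lucas' theorem.
The comultiplication
\[
T^{(j)}_{d_j}\to T^{(j)}_{e_j}\otimes T^{(j)}_{d_j-e_j}
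\]
is $KP$-linear, and its composition with multiplication is the scalar
$\binom{d_j}{e_j}$. After rescaling, the tensor product of these maps is a
section on $M$.
\end{proof}

\begin{corollary}
\label{factor}
Let $V$ be an admissible $KP$-module, and let $f\in R\otimes W$ be a covariant
of $P$ of degree $d\geq mq$. Then there is a $P$-equivariant multilinear map
$\mu\colon (R_q^*)^m\times R_{d-mq}^*\to W$ such that
\[
f(y)=\mu\big(\nu_q(y),\dots,\nu_q(y),\nu_{d-mq}(y)\big).
\]
\end{corollary}

\begin{proof}
Applying \ref{split} $m$ times, we get a $KP$-linear section of
$R_q^{\otimes m}\otimes R_{d-mq}\to R_d$. It lifts $f\in(R_d\otimes W)^P$ to an
element of $(R_q^{\otimes m}\otimes R_{d-mq}\otimes W)^P$. This element, viewed
as a multilinear map on the dual spaces, is $\mu$.
\end{proof}

\section{Generators of the Hilbert ideal}

We come to the main result.

\begin{theorem}
\label{main}
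Let $G$ be a finite group and $V$ a $KG$-module. Suppose that $p^2$ does not
divide $|G|$, or more generally that $V$ is admissible for a Sylow
$p$-subgroup of $G$. Then:
\begin{itemize}
\item[(a)] the Hilbert ideal is generated by invariants of degree $\leq |G|$;
\item[(b)] for every $KG$-module $W$, the module $C_G(W)$ is generated by
covariants of degree $\leq |G|-1$.
\end{itemize}
\end{theorem}

We deduce it from a statement on relative transfers in which the subgroup need
not be a Sylow subgroup.

\begin{proposition}
\label{relative}
Let $P$ be a $p$-subgroup of $G$ for which $V$ is admissible, let $W$ be a
$KG$-module, and let $f\in R\otimes W$ be a covariant of $P$ of degree
$d\geq |G|$. Then
\[
\Tr_P^G(f)=-\sum_k c_k\Tr_P^G(f_k)
\]
with $c_k\in\mm$ and with covariants $f_k$ of $P$ of degree $<d$. If $d>|G|$,
the $f_k$ can be chosen of positive degree.
\end{proposition}

\begin{proof}
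Set $q=|P|$ and let $Pg_1,\dots,Pg_m$ be the right cosets of $P$, so that
$mq=|G|$. Admissibility implies that $V^g=V^P$ for all
$g\in P\setminus\{1\}$. By \ref{free}, the covariant $\nu_q$ of $P$ is therefore
reducible. By \ref{relation} there is a homogeneous map $F(x,y)$ of degree $q$
with values in $R_q^*$, covariant in $y$ for the group $P$, such that
\[
F(0,y)=\nu_q(y),\qquad F(x,x)=0.
\]
Choose $\mu$ as in \ref{factor}, and define
\[
\Phi(x,y)=\mu\big(F(g_1x,y),\dots,F(g_mx,y),\nu_{d-mq}(y)\big).
\]
Then $\Phi$ is homogeneous of degree $d$, it is covariant in $y$ for $P$, and
$\Phi(0,y)=f(y)$. As in (\ref{expand}) we write
\[
\Phi(x,y)=f(y)+\sum_k c_k(x)f_k(y).
\]
If $d>mq$, then $\nu_{d-mq}(0)=0$. Hence $\Phi(x,0)=0$, and no constant $f_k$
occurs.

For $y=g_ix$ the $i$th argument of $\mu$ becomes $F(g_ix,g_ix)=0$. So
$\Phi(x,g_ix)=0$ for all $i$, and
\[
0=\sum_{i=1}^m g_i^{-1}\Phi(x,g_ix)
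 =\Tr_P^G(f)(x)+\sum_k c_k(x)\Tr_P^G(f_k)(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \ref{main}]
Let $P$ be a Sylow $p$-subgroup for which $V$ is admissible. If $p^2$ does not
divide $|G|$, then $|P|\leq p$ and any Sylow $p$-subgroup will do. The index $m$
of $P$ is invertible in $K$, so every covariant $f$ of $G$ satisfies
$f=m^{-1}\Tr_P^G(f)$. If $\deg f\geq |G|$, then $f$ is reducible by
\ref{relative}. This proves (b).

For (a) take $W=K$ and let $f$ be an invariant of degree $d>|G|$. By
\ref{relative}, $f$ lies in the ideal generated by the invariants
$\Tr_P^G(f_k)$, whose degrees lie between $1$ and $d-1$. Induction on $d$
completes the proof.
\end{proof}

Since every module is admissible for a group of order $p$, Proposition
\ref{relative} also gives information with no hypothesis on $G$ or $V$.

\begin{corollary}
Let $G$ be any finite group and $P$ a subgroup of order $p$. Then the ideal of
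$R$ generated by $\Tr_P^G(R^P_+)$ is generated in degrees $\leq |G|$.
\end{corollary}

The next two examples show that the bound is attained, and that \ref{main} also
applies to groups with large Sylow subgroups.

\begin{example}
Let $m$ be prime to $p$ and suppose that $K$ contains a primitive $m$th root of
unity. Let $G=C_p\times C_m$ act on $R=K[u,z]$ as follows: a generator of $C_p$
fixes $u$ and sends $z$ to $z+u$, and $C_m$ acts faithfully by scalars on $R_1$.
With $N=z^p-u^{p-1}z$, the invariants are spanned by the products $u^iN^j$ such
that $m$ divides $i+pj$. The image of $\hh$ modulo $u$ is $(z^{pm})$, and so
$\beta(\hh)=|G|$.
\end{example}

\begin{example}
Let $G$ be any finite subgroup of $\mathrm{GL}_2(K)$. A Sylow $p$-subgroup is
conjugate to a group of upper unitriangular matrices. Each of its non-trivial
elements acts with a single Jordan block on the binary forms of degree $k<p$.
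Hence (\ref{conj}) holds for every direct sum of such modules, their duals and
their Frobenius twists. In particular it holds for the invariants of any number
of vectors and covectors of $\mathrm{GL}_2(\mathbb F_{p^r})$.
\end{example}

On the other hand, the hypotheses in \ref{criterion} and \ref{main}(b) cannot
be omitted. For the facts on Tate cohomology used below we refer to
\cite[Chapter VI]{Br}.

\begin{example}
\label{rank2}
Let $E=C_p\times C_p$, let $Z$ be the first factor, and let $L=\Omega^2K$ be the
second syzygy of the trivial $KE$-module. Given $d\geq 1$, set $V=L^{\oplus d}$
and $W=L^{\otimes d}$. We claim that the covariant
$f(x_1,\dots,x_d)=x_1\otimes\cdots\otimes x_d$ is not reducible.

The restriction of $L$ to $Z$ is the direct sum of a trivial module $Ku$ and a
free module. Thus $u^{\otimes d}$ spans a trivial $KZ$-summand of $W$, and it
does not lie in $W'=(\sum_{h\in Z}h)W$.

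Let $a<d$ and let $\varphi\colon L^{\otimes a}\to W$ be $KE$-linear. Modulo maps
which factor through a projective module, $\varphi$ is a class in
$\hat H^{2a-2d}(E,K)$. In degrees $\leq -2$, the corestriction from $Z$ to $E$ is
the natural map on group homology. It is injective, because $Z$ is a direct
factor. Restriction followed by corestriction is multiplication by $p$, so the
class of $\varphi$ restricts to zero on $Z$. Hence $\varphi$ factors over $Z$
through a free module, and $\varphi(u^{\otimes a})\in W'$.

Suppose now that $f$ is reducible. Taking components of multidegree
$(1,\dots,1)$, we can write $f$ as an $R$-linear combination of multilinear
covariants, each depending on a proper subset of $x_1,\dots,x_d$. Evaluation at
$(u,\dots,u)$ gives $u^{\otimes d}\in W'$, a contradiction.
\end{example}

\begin{corollary}
\label{order}
Let $n$ be a positive integer. The following conditions are equivalent:
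\begin{itemize}
\item[(a)] $C_G(W)$ is generated in degrees $<n$ for all groups $G$ of order $n$
and all $KG$-modules $V$ and $W$;
\item[(b)] $p^2$ does not divide $n$.
\end{itemize}
\end{corollary}

\begin{proof}
By \ref{main}, (b) implies (a). If $p^2$ divides $n$, take
$G=E\times C_{n/p^2}$ with the second factor acting trivially, and apply
\ref{rank2} with $d=n$.
\end{proof}

\begin{question}
Example \ref{rank2} relies on a non-cyclic $p$-group. Does the conclusion of
\ref{main} hold for every $V$ whenever the Sylow $p$-subgroups of $G$ are
cyclic? By the proof of \ref{relative}, it would suffice to extend the
conclusions of \ref{free} and \ref{split} to all modules over cyclic
$p$-groups. We have not been able to do this.
\end{question}

\end{document}
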